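# Time Delay Induced Death at Every Nonresonant Frequency and Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the frequencies $\omega$ and delays $\tau$ at which identical limit cycle oscillators, coupled diffusively with a single time delay, can suffer amplitude death. If all oscillators receive the same total coupling, death is confined to islands that require a short delay and a high frequency. We prove that unequal link strengths remove both restrictions. On every connected graph with at least five vertices, symmetric strengths that produce death exist if and only if $\omega\tau$ is not a multiple of $2\pi$ (of $\pi$, if the graph is bipartite). The number five is optimal. We also give an explicit network, and a necessary and sufficient condition for general oscillators.

---

Oscillators that would each run indefinitely can bring one another to rest when they are coupled. This effect, amplitude death, is known in chemical reactors [1] and many other systems. With instantaneous diffusive coupling it requires a spread of natural frequencies [2]. Reddy, Sen and Johnston [3] discovered that a time delay makes the spread unnecessary. They found that identical oscillators die inside an island in the plane of coupling strength and delay, which disappears below a threshold frequency. Later work found further islands, observed them in circuits, and extended them to rings and general graphs [4–6].

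These analyses give every oscillator the same total coupling. The in-phase mode then behaves as a single focus under delayed feedback, which cannot be stabilized at long delays [7]. Larger death regions have been obtained by changing the interaction, using distributed delays [8], two delays or time-varying delays [9], or a mixture of delayed and instantaneous links [10]. Death at long delays has also been obtained by restoring a frequency mismatch [11]. Unequal total couplings have received less attention. Höfener, Sethia and Gross [12] examined them numerically for delay oscillators at short coupling delay, and Barioni, Montanari and Motter [13] found that they can improve synchronization. In this Letter we keep identical oscillators and one constant delay, and find exactly where death is attainable when the link strengths are free. Apart from a discrete set of resonances, it is attainable everywhere.

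The model is

$$\dot Z_j=(1+i\omega-|Z_j|^2)Z_j+\sum_{l=1}^N K_{jl}\,[Z_l(t-\tau)-Z_j(t)],\tag{1}$$

with $\omega,\tau>0$, $K_{jl}\ge0$ and $K_{jj}=0$. The strengths are symmetric unless we say otherwise. Put $W=(K_{jl})$, $d_j=\sum_lK_{jl}$, $D=\mathrm{diag}(d_j)$ and $L=D-W$. Perturbations of the origin proportional to $e^{(\lambda+i\omega)t}$ satisfy

$$\det M(\lambda)=0,\qquad M=\lambda-\gamma+D-yW,\qquad y=e^{-(\lambda+i\omega)\tau}.\tag{2}$$

Here $\gamma=1$, but other growth rates $\gamma$ will be needed later. As in [3], *death* means that every root has $\mathrm{Re}\,\lambda<0$. The origin of (1) is then locally exponentially stable, and remains so under small changes of the strengths [14]. For $\mathrm{Re}\,\lambda\ge0$ we have $|y|\le1$, and hence

$$\mathrm{Re}\,v^*(D-yW)v=\frac{1+\mathrm{Re}\,y}{2}\sum_{j<l}K_{jl}|v_j-v_l|^2+\frac{1-\mathrm{Re}\,y}{2}\sum_{j<l}K_{jl}|v_j+v_l|^2\ge0.\tag{3}$$

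In particular, every network is stable if $\gamma<0$.

Let $\vartheta\in[0,\pi]$ be the distance from $\omega\tau$ to $2\pi\mathbb Z$. If all $d_j=K$, the in-phase mode obeys $\lambda=1-K+Ky$. Its known stability condition [3,7] can be written

$$K>\tfrac12,\qquad \vartheta>\pi-2\tan^{-1}\sigma+\sigma\tau,\qquad \sigma=\sqrt{2K-1}.\tag{4}$$

Since $\vartheta\le\min(\pi,\omega\tau)$, this forces $\tau<2$ and $\omega>\pi/2$, whatever the size or topology of the network. Our main result should be compared with these bounds.

**(I)** *Take any connected graph with $N\ge5$ vertices. Positive symmetric strengths on its edges that give death in (1) exist if and only if $\omega\tau\notin2\pi\mathbb Z$ when the graph is not bipartite, and if and only if $\omega\tau\notin\pi\mathbb Z$ when it is bipartite.*

Necessity is a variant of the known limitations of delayed feedback [15], and does not need symmetry. Let $\omega\tau\in2\pi\mathbb Z$ and $\gamma\ge0$. For real $\lambda\ge0$ the matrix $\gamma-D+e^{-\lambda\tau}W$ has nonnegative off-diagonal entries. Its Perron eigenvalue is continuous in $\lambda$, equals $\gamma$ at $\lambda=0$, and never exceeds $\gamma$. It therefore equals $\lambda$ somewhere in $[0,\gamma]$, which gives a root of (2). On a bipartite graph, reversing the sign of $v_j$ on one colour class replaces $y$ by $-y$, so odd multiples of $\pi$ are excluded too.

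We begin the proof of sufficiency with an explicit case. Join two *hubs* by a link of strength $\kappa$, and join each of three *leaves* to both hubs with strength $k/2$, where $k=1+g$. Put $s_0=\vartheta/\tau>0$ and $\beta=\min(1,s_0)$. We claim that death occurs for

$$g=\frac{\beta^2}{10},\qquad \kappa\ge\frac{300}{\vartheta\beta^2}.\tag{5}$$

Differences between leaves have $\lambda=-g$. The antiphase hub mode satisfies $\lambda-1+3k/2+\kappa(1+y)=0$, which has no root with $\mathrm{Re}\,\lambda\ge0$. The remaining modes satisfy

$$\lambda-1+\frac{3k}2+\kappa(1-y)=\frac{3k^2}{2}\,\frac{y^2}{\lambda+g}.\tag{6}$$

Suppose that (6) has a root with $\mathrm{Re}\,\lambda\ge0$. Taking real parts gives

$$\mathrm{Re}\,\frac{y^2}{\lambda+g}\ge\frac{1+3g}{3k^2}\ge\frac13 .\tag{7}$$

Hence $|\lambda+g|\le3$, and taking moduli in (6) gives

$$\kappa|1-y|\le3.55+\frac{1.815}{|\lambda+g|}.\tag{8}$$

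As $|\lambda+g|\ge g$, it follows that $|1-y|\le22\vartheta/300$. The principal logarithm then satisfies $|\ln y|\le|1-y|/(1-|1-y|)<\vartheta/10$, so $|\mathrm{Im}\,\lambda|\ge0.9s_0$. Inserting this in (8) improves the bound to $|1-y|\le\vartheta\beta/50$. Thus $\mathrm{Re}\,\lambda\le|\ln y|/\tau\le s_0^2/40$, and

$$\mathrm{Re}\,\frac{y^2}{\lambda+g}\le\frac{g+\mathrm{Re}\,\lambda}{(0.9s_0)^2}+\frac{2|1-y|}{0.9s_0}\le\frac{0.125}{0.81}+\frac{\pi}{22.5}<0.3 .$$

This contradicts (7) and proves the claim.

The argument works for any positive lower bound on $\vartheta$ that is used in its place, and for any $0<\beta\le\min(1,s_0)$. So for given $\vartheta_0$ and $\tau_0$, *one fixed network* dies for all $\omega$ and $\tau\le\tau_0$ with $\vartheta\ge\vartheta_0$.

The mechanism is simple. A strong delayed link slows the hubs, an effect familiar from phase models [16], and allows them to oscillate only at frequencies near multiples of $2\pi/\tau$. The leaves are barely damped and respond strongly only near $\omega$. Off resonance they hardly move, so their links drain the hubs, and three leaves drain more than two hubs generate. Related effects underlie death by dynamic coupling and by time scale mismatch [17]. Here the passive elements and the two time scales both arise from the links between identical units.

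Does the same happen on an arbitrary graph? To show that it does, we first derive a general criterion. Split the vertices into sets $S$ and $F$, where the links inside $S$ form a tree with at least two vertices and all have strength $\kappa$. Let $M_F$ be the principal submatrix of $M$ on $F$, and let $B$ be the total strength of the links between $S$ and $F$. Neither depends on $\kappa$. Let $x_+$ be the vector of ones on $S$, let $x_-$ be a two-colouring of $S$ by $\pm1$, and put $b_\pm=W_{FS}x_\pm$.

**Hub criterion.** *Suppose that $M_F(\lambda)$ is invertible for $\mathrm{Re}\,\lambda\ge0$ and that $B>\gamma|S|$. Suppose also that, for each sign,*

$$B-\mathrm{Re}\;b_\pm^TM_F(is)^{-1}b_\pm>\gamma|S|\quad\text{for all real }s\text{ with }y(is)=\pm1.\tag{9}$$

*Then all roots of (2) have $\mathrm{Re}\,\lambda<0$ once $\kappa$ is large enough.*

To prove this, note that $M_F^{-1}$ is continuous on the closed right half plane and is $O(1/|\lambda|)$ at infinity, so it is bounded there. Suppose that roots with $\mathrm{Re}\,\lambda\ge0$ exist along a sequence $\kappa\to\infty$. The part $x$ of a null vector on $S$ is nonzero, and we normalize it by $\|x\|^2=|S|$. Eliminating $F$ and taking the real part of the quadratic form gives

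$$|S|\,\mathrm{Re}\,\lambda+\kappa\,\Phi+\sum_{j\in S,\,l\in F}K_{jl}|x_j|^2-\mathrm{Re}\,\big[y^2x^*W_{SF}M_F^{-1}W_{FS}x\big]=\gamma|S|.\tag{10}$$

Here $\Phi\ge0$ is the form (3) for the tree $S$ with unit strengths. The third and fourth terms are bounded, so $\Phi\to0$. By (3), along a subsequence $y\to\pm1$ and $x\to e^{i\phi}x_\pm$. Then $\mathrm{Re}\,\lambda\to0$, and the third term tends to $B$. Drop the first two terms, which are nonnegative. If $\lambda$ has a finite limit point $is$, we contradict (9). If $|\lambda|\to\infty$, we contradict $B>\gamma|S|$. This proves the criterion.

It suffices to prove (I) on a spanning subgraph, since the other edges can then be given small positive strengths. We shall choose the subgraph so that $S$ is a tree, $F$ is a forest and $|F|>|S|$. Give the links inside $F$ the strength $R$. Give the links from each component $C$ of $F$ to $S$ the total strength $k|C|$, shared equally among them, with $k=1+g$ and $g>0$. Then $B=k|F|>|S|$.

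Let $L_F$ be the principal submatrix of $L$ on $F$. As $R\to\infty$, its lowest eigenvalue on each component tends to $k$, the corresponding eigenvector becomes constant, and the other eigenvalues diverge. So $L_F-1$ is positive definite for large $R$. Writing $|v|$ for the vector of moduli, we have

$$\mathrm{Re}\,v^*M_Fv\ge|v|^T(L_F-1)|v|\qquad(\mathrm{Re}\,\lambda\ge0),$$

and $M_F$ is invertible as required.

Let $\eta$ be the diagonal matrix of a two-colouring of $F$. Then $M_F(is)$ equals $L_F-1+is$ when $y=1$, and $\eta(L_F-1+is)\eta$ when $y=-1$. The term subtracted in (9) is therefore $\mathrm{Re}\,b^T(L_F-1+is)^{-1}b$, with $b=b_+$ or $b=\eta b_-$. It decreases with $|s|$, so only the least admissible $|s|$ need be checked. As $R\to\infty$ it tends to

$$\frac{g}{g^2+s^2}\sum_C\frac1{|C|}\Big(\sum_{j\in C}b_j\Big)^2\le\frac{gk^2|F|}{g^2+s^2}.\tag{11}$$

If $\omega\tau\notin\pi\mathbb Z$, take a spanning tree and let $S$ be any one of its edges. Then $|F|=N-2>|S|$. For both signs in (9), $|s|$ is bounded away from zero, so (11) tends to zero with $g$. Choosing first $g$ small, then $R$ large, and then $\kappa$ large gives death.

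It remains to treat odd multiples of $\pi$ on a nonbipartite graph. The plus sign in (9) is handled as before, but the minus sign now admits $s=0$. Take a connected spanning subgraph with exactly one cycle, of odd length. It consists of disjoint trees rooted at the vertices of the cycle, and we choose $S$ as follows.

- If one of these trees has at least two and fewer than $N/2$ vertices, take it as $S$.
- Otherwise all the trees but at most one are single vertices, and we take two adjacent such vertices as $S$.

In both cases $|S|<N/2$, and $F$ is one tree, joined to $S$ by two links of equal strength. Because the cycle is odd, these two links contribute opposite signs to $\sum_j(\eta b_-)_j$. The left side of (11) thus vanishes for the minus sign, even at $s=0$. The same order of choices gives death, and (I) is proved.

The size condition in (I) cannot be lowered for any graph.

**(II)** *There is a constant $\tau_*$ such that, for $N\le4$ and $\tau>\tau_*$, Eq. (2) with $\gamma=1$ has a root with $\mathrm{Re}\,\lambda>0$ for every $\omega$ and all symmetric strengths.*

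Suppose instead that there is a sequence of such systems with $\tau\to\infty$ and no root with $\mathrm{Re}\,\lambda>0$. We pass to subsequences freely. For any real $s\ne0$ we can choose real $\tilde s\to s$ with $y(i\tilde s)=1$, because such points are spaced by $2\pi/\tau$. We use Hurwitz's theorem repeatedly: an isolated zero of a locally uniform limit of analytic functions is a limit of their zeros.

First let the strengths stay bounded, and denote their limits again by $W$ and $D$. In the open right half plane $\det M\to\prod_j(\lambda-1+d_j)$, so all $d_j\ge1$. We claim that $A(\lambda)=(\lambda-1+D)^{-1}W$ has spectral radius above one at $\lambda=is$ for some small $s\ne0$.

- If all $d_j>1$, then $A(0)$ is nonnegative with all row sums above one, and the claim follows by continuity.
- If some $d_j=1$, the rational function $\mathrm{tr}\,A^2=\sum_{j,l}K_{jl}^2/[(\lambda-1+d_j)(\lambda-1+d_l)]$ diverges as $\lambda\downarrow0$. It thus has a pole at zero, and the claim follows again.

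With $\lambda=i\tilde s+\mu/\tau$ we now have $\det M\to\det(is-1+D-e^{-\mu}W)$. The limit is not identically zero, and it has a zero with $\mathrm{Re}\,\mu>0$. This is a contradiction.

Next let $\kappa=\max K_{jl}\to\infty$, with $W/\kappa\to\hat W$ and $D/\kappa\to\hat D$. Let $q_a$ be orthonormal eigenvectors of $L$ with eigenvalues $\ell_a$, where $q_1$ is constant and $\ell_1=0$. Denote their limits by $\hat q_a$ and $\hat\ell_a\in[0,\infty]$. Put

$$\zeta=\frac{\mu}{\kappa},\qquad \lambda=i\tilde s+\frac{\ln(1+\zeta)}{\tau},\qquad z=\lambda-1 .$$

Then $1/y=1+\zeta$ and $M/y=z+L+\zeta(z+D)$. Also, $\mathrm{Re}\,\lambda>0$ exactly when $|1+\zeta|>1$. Locally uniformly in $\mu$,

$$\frac{\det(M/y)}{\det(z+L)}\to\det(1+\mu G\hat D),\qquad G={\sum_a}'\frac{\hat q_a\hat q_a^T}{\hat\ell_a-1+is},\tag{12}$$

where the prime restricts the sum to finite $\hat\ell_a$. An eigenvalue of $G\hat D$ with negative real part would give a zero with $\mathrm{Re}\,\mu>0$, and hence an unstable root. So there is no such eigenvalue for any $s\neq0$.

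Call the connected components of $\hat W$ clusters. Each $\hat q_a$ with finite $\hat\ell_a$ is constant on every cluster $C$. Bessel's inequality then gives $\sum'_a\hat q_a(j)^2\le1/|C|$ for $j\in C$, and $|C|\ge2$ whenever $\hat d_j>0$. Put $m_a=\hat q_a^T\hat D\hat q_a$, so that $m_1=\mathrm{tr}\,\hat D/N$. At $s=1$ we obtain

$$0\le2\,\mathrm{Re}\,\mathrm{tr}(G\hat D)={\sum_a}'\frac{2(\hat\ell_a-1)\,m_a}{(\hat\ell_a-1)^2+1}\le{\sum_a}'m_a-2m_1\le\Big(\frac12-\frac2N\Big)\mathrm{tr}\,\hat D .\tag{13}$$

This excludes $N\le3$ and shows where the number five comes from.

For $N=4$, equality must hold throughout (13). Thus each nontrivial cluster is a pair, whose indicator vector lies in the span of the $\hat q_a$ with finite $\hat\ell_a$. Moreover, each finite $\hat\ell_a$ with $a>1$ and $m_a>0$ equals $2$. Label the vertices so that $K_{12}=\kappa$, and set

$$e_\pm=(1,\pm1,0,0)^T/\sqrt2,\qquad q=(1,1,-1,-1)^T/2.$$

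Since $e_+=(q_1+q)/\sqrt2$, the vector $q$ is a combination of $\hat q_a$ with $\hat\ell_a=2$. Hence, locally uniformly for nonreal $z$,

$$(z+L)^{-1}e_+\to\frac1{\sqrt2}\Big(\frac{q_1}{z}+\frac{q}{z+2}\Big),\qquad h(z):=e_+^T(z+L)^{-1}e_+\to\frac12\Big(\frac1z+\frac1{z+2}\Big).\tag{14}$$

If $\{3,4\}$ is also a cluster, $G\hat D$ preserves the span of $q_1$ and $q$. As $s\to0$ its restriction tends to a real matrix of determinant $-\hat d_3<0$, which has a negative eigenvalue. This is excluded, so $\epsilon:=K_{34}=o(\kappa)$.

The four links between $\{1,2\}$ and $\{3,4\}$ stay bounded, because $q$ is a limit of vectors $v$ with $v^TLv\to2$. Consequently

$$D=\epsilon+(\kappa-\epsilon)(e_+e_+^T+e_-e_-^T)+E,\qquad Le_-=2\kappa e_-+O(1),$$

with $E$ real, diagonal and bounded. The limit in (12) is now $1-i\mu s/(1+s^2)$, so there are roots with $\kappa\zeta\to-i(s+1/s)$. These are neutral to leading order, and we must go one order further.

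For such a root put $z'=z+\zeta(z+\epsilon)$, which tends to $-1+is$, and put $G'=(z'+L)^{-1}$ and $w=G'e_+$. A null vector satisfies

$$v=-\zeta G'\big[(\kappa-\epsilon)(e_+e_+^T+e_-e_-^T)+E\big]v .$$

As $G'e_-=O(1/\kappa)$, a unit null vector obeys $v=-\zeta(\kappa-\epsilon)(e_+^Tv)\,w+O(1/\kappa)$. We may therefore rescale it so that $e_+^Tv=1$. Then $v=w/h(z')+O(1/\kappa)$ and $e_-^Tv=O(1/\kappa)$. Applying $e_+^T$ to the exact equation gives

$$-\frac1\zeta=(\kappa-\epsilon)\,h(z')+\frac{w^TEw}{h(z')}+O(1/\kappa).\tag{15}$$

By (14), the first two entries of $w$ have imaginary limits and the last two have real limits, while $h(z')\to-is/(1+s^2)$. The second term on the right of (15) therefore has real part $o(1)$.

Let $\rho=\mathrm{Re}(-1/\zeta)$. Since $|1+\zeta|^2=1+(1-2\rho)|\zeta|^2$, our assumption means that $\rho\ge1/2$. We have $\mathrm{Re}\,\lambda=O(\rho/\kappa^2)$, $\epsilon\,\mathrm{Re}\,\zeta=o(\rho/\kappa)$ and $\kappa\,\mathrm{Re}(\zeta z)\to1+s^2$. Hence

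$$\kappa(1+\mathrm{Re}\,z')=1+s^2+o(\rho).$$

By (14), $dh/dz\to(s^2-1)/(1+s^2)^2$ at $z=-1+is$. Write $s'=\mathrm{Im}\,z'$, so that $s'\to s$. The mean value theorem on the segment from $-1+is'$ to $z'$ turns (15) into

$$\rho=(\kappa-\epsilon)\,\mathrm{Re}\,h(-1+is')+\frac{s^2-1}{s^2+1}+o(\rho).\tag{16}$$

We are still free to choose $s$. Put $u_a=\ell_a-1$. Since $(q_1^Te_+)^2=1/2$ exactly,

$$\mathrm{Re}\,h(-1+is)=\sum_{a>1}(q_a^Te_+)^2\,T(u_a),\qquad T(u)=\frac{u}{u^2+s^2}-\frac1{1+s^2}.$$

For real $u$ and $1/2\le s^2\le2$,

$$\frac{2(s^2-1)}{(1+s^2)^2}\,\frac{u-1}{u^2+1}-T(u)=\frac{(u-1)^2}{(1+s^2)(u^2+s^2)}\left[1-\frac{(s^2-1)^2(u+1)}{(1+s^2)(u^2+1)}\right]\ge0 .$$

Thus $\mathrm{Re}\,h(-1+is)\le2Q(s^2-1)/(1+s^2)^2$ on this range, where $Q=\sum_{a>1}(q_a^Te_+)^2(u_a-1)/(u_a^2+1)$ does not depend on $s$. Along a subsequence either $Q\ge0$, and we take $s^2=2/3$, or $Q<0$, and we take $s^2=3/2$. In both cases the first term on the right of (16) is eventually nonpositive. So $\rho\le1/5+o(\rho)$, contrary to $\rho\ge1/2$. This proves (II).

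Together, (I) and (II) show that a connected graph can support death at arbitrarily long delays exactly when it has at least five vertices.

The phenomenon is not tied to the normal form (1). Consider

$$\dot X_j=f(X_j)+\sum_lK_{jl}[X_l(t-\tau)-X_j(t)],\tag{17}$$

where $f$ is a smooth vector field with an unstable equilibrium of Jacobian $J$. Let $\gamma_1>\dots>\gamma_p>0$, with $p\ge1$, be the distinct positive real parts of the eigenvalues of $J$. Put $\gamma_{p+1}=0$, $\delta=\min_m(\gamma_m-\gamma_{m+1})$ and $n=\lfloor2\gamma_1/\delta\rfloor+1$.

**(III)** *Some network (17) with nonnegative strengths makes the equilibrium linearly stable if and only if $e^{\tau J}$ has no real eigenvalue $\ge1$. In that case a symmetric network of $n+2p$ oscillators suffices. This number does not depend on $\tau$, and it is five when $p=1$.*

Triangularizing $J$ factors the characteristic equation into one copy of (2) for each eigenvalue $\gamma+i\omega$. The excluded case is $\gamma\ge0$ with $\omega\tau\in2\pi\mathbb Z$, so necessity was shown above.

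For sufficiency, let $s_0>0$ be the least value of $\vartheta/\tau$ over the eigenvalues with $\gamma>0$. For small $g>0$ put $c_m=\gamma_{m+1}+g$ for $0\le m<p$, and $c_p=0$. Then $k_m:=c_{m-1}-c_m\ge\delta$. Let the network $\Gamma_0$ consist of $n$ isolated vertices. Form $\Gamma_m$ by adding a pair of hubs, joined to each other with strength $\kappa_m$ and each joined to every vertex of $\Gamma_{m-1}$ with strength $k_m/2$.

We show by induction on $m$ that the $\kappa_m$ can be chosen with the following property: for every eigenvalue $\gamma_j+i\omega$ with $j\le p$, the network $\Gamma_m$ is stable at the growth rate $\gamma=\gamma_j-c_m$. For $j>m$ this rate is negative, which also settles $m=0$. For $j\le m$ we apply the hub criterion, with $S$ the new pair.

The matrix $M_F$ is the characteristic matrix of $\Gamma_{m-1}$ at the growth rate $\gamma_j-c_{m-1}$, so it is invertible by induction. Also $b_-=0$ and $B=k_m|F|\ge n\delta>2\gamma_1\ge2\gamma$. The vector $b_+$ is constant, and so is an eigenvector of $M_F$ at $y=1$. With $u=c_{m-1}-\gamma_j\le g$, the left side of (9) for the plus sign is

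$$k_m|F|\Big(1-\frac{k_mu}{u^2+s^2}\Big)\ge n\delta\Big(1-\frac{k_mg}{s_0^2}\Big).$$

For small $g$ this exceeds $2\gamma_1$ for every $m$. There are finitely many eigenvalues, so one large $\kappa_m$ serves them all. Since $c_p=0$, the network $\Gamma_p$ stabilizes every eigenvalue with positive real part.

Eigenvalues with $\gamma<0$ are harmless by (3). For $\gamma=0$, note that $\Gamma_p$ is connected and contains a triangle. By (3), a root with $\mathrm{Re}\,\lambda\ge0$ then needs $y=1$ and a constant null vector. This forces $\lambda=0$ and $\omega\tau\in2\pi\mathbb Z$, which is excluded. The proof of (III) is complete.

Two variants of the network (5) bear on applications. First, unequal degrees are enough, even when all links have the same strength $k/2$. Take a complete graph of $2m$ hubs, group them in pairs, and give each pair three common leaves. The uniform mode obeys (6) with $\kappa=(2m-1)k/2$, which satisfies (5) for large $m$. For the other hub modes, after the leaves are eliminated, the characteristic function has real part at least $\kappa+g-3k^2/(2g)>0$ when $\mathrm{Re}\,\lambda\ge0$. A dense core with a sparse periphery can thus be quenched at delays and frequencies where no regular network can. Death islands computed for uniform coupling are therefore not a safe guide to keeping a heterogeneous array of cells or sources oscillating.

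Second, three oscillators suffice if the links may be nonreciprocal. Replace the three leaves by a single one that receives $k/2$ from each hub and acts on each hub with strength $3k/2$. Equation (6) and the antiphase hub mode are unchanged.

Finally, these results concern local stability, as do the islands of [3]. We have not estimated the basin of the death state, and oscillations may coexist with it. The hub strength in (5) grows like $\tau^2$ at fixed $\vartheta$, and we do not claim that it is optimal. The proof of (II) gives no numerical value for $\tau_*$. The least coupling needed for death at a given delay remains to be determined.

---

[1] K. Bar-Eli, Physica D **14**, 242 (1985).

[2] D. G. Aronson, G. B. Ermentrout and N. Kopell, Physica D **41**, 403 (1990); R. E. Mirollo and S. H. Strogatz, J. Stat. Phys. **60**, 245 (1990).

[3] D. V. Ramana Reddy, A. Sen and G. L. Johnston, Phys. Rev. Lett. **80**, 5109 (1998).

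[4] D. V. Ramana Reddy, A. Sen and G. L. Johnston, Physica D **129**, 15 (1999); Phys. Rev. Lett. **85**, 3381 (2000); Phys. Rev. E **69**, 056217 (2004).

[5] F. M. Atay, J. Differential Equations **221**, 190 (2006).

[6] S. R. Huddy and J. Sun, Phys. Rev. E **93**, 052209 (2016).

[7] P. Hövel and E. Schöll, Phys. Rev. E **72**, 046203 (2005); S. Yanchuk, M. Wolfrum, P. Hövel and E. Schöll, Phys. Rev. E **74**, 026201 (2006).

[8] F. M. Atay, Phys. Rev. Lett. **91**, 094101 (2003).

[9] K. Konishi, H. Kokame and N. Hara, Phys. Rev. E **81**, 016201 (2010); A. Gjurchinovski, A. Zakharova and E. Schöll, Phys. Rev. E **89**, 032915 (2014).

[10] W. Zou and M. Zhan, Phys. Rev. E **80**, 065204(R) (2009); W. Zou *et al.*, Phys. Rev. E **88**, 032916 (2013).

[11] S. Mizukami, K. Konishi, Y. Sugitani, T. Kouda and N. Hara, Phys. Rev. E **104**, 054207 (2021).

[12] J. M. Höfener, G. C. Sethia and T. Gross, arXiv:1210.2002.

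[13] A. E. D. Barioni, A. N. Montanari and A. E. Motter, arXiv:2608.10076.

[14] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, 1993).

[15] K. Konishi, Phys. Lett. A **341**, 401 (2005); B. de Wolff and I. Schneider, arXiv:2103.09168.

[16] E. Niebur, H. G. Schuster and D. M. Kammen, Phys. Rev. Lett. **67**, 2753 (1991); see also S. Jeong, J. G. Lee and H. Shim, arXiv:2608.09038.

[17] K. Konishi, Phys. Rev. E **68**, 067202 (2003); K. Gupta and G. Ambika, Eur. Phys. J. B **89**, 147 (2016).
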